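# No choice on thin trees: a proof of the Bilkowski–Skrzypczak conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tree is *thin* if it has countably many infinite branches. Bilkowski and Skrzypczak conjectured in 2013 that monadic second-order logic (MSO) cannot define a choice function on thin trees. We prove this for every relation of finite index, which covers MSO, MSO+U and many non-regular extensions. The main step shows that every finite algebra for thin trees labels the full binary tree consistently, with no regularity assumption on its infinite product. As a consequence, it is decidable whether a regular language of infinite trees is bi-unambiguous.

## 1. Introduction

### Previous results

Gurevich and Shelah [GS] proved that no MSO formula chooses an element from every nonempty subset of the full binary tree. Carayol and Löding [CL] gave an automata-theoretic proof. It follows that MSO cannot select a finite nonempty subset of every nonempty antichain either [RT].

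These results do not exclude a choice function on thin trees. Bilkowski and Skrzypczak [BS] conjectured that there is none (see also [Skr]).

> **Thin Choice Conjecture.** No MSO formula φ(X,x) chooses exactly one element x from every nonempty set X of nodes of every thin tree.

They showed that the conjecture is equivalent to the existence of consistent labellings of infinite trees by finite thin algebras. They also proposed a procedure for deciding whether a regular tree language is *bi-unambiguous*, meaning that both the language and its complement have unambiguous automata. They proved the procedure sound, and complete for deterministic languages. Completeness in general depended on the conjecture. Blumensath's 2026 article [Blu] still treats it as a conjecture and lists equivalent forms.

### What is new

1. We prove the conjecture in a stronger form that needs only finite index, not regularity (Theorem 1).
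2. We prove that the full binary tree has a consistent labelling even when the infinite product of the finite algebra is not regular (Theorem 2).
3. We obtain, unconditionally, the existence and lifting of consistent labellings on all trees for regular algebras (Theorem 3) and the decidability of bi-unambiguity (Theorem 4).

The statements in item 3 were known to follow from the conjecture [BS, Blu]. We include direct proofs.

### Method

We start from the main idea of Bojańczyk, Klin and Salamanca [BKS]. They replace a logic by the languages recognised by finite algebras, whose infinitary operations need not have a finite description. They then realise the existential set quantifier by a power algebra. This works when every marking of a composite object decomposes into markings of its parts, as their weak-cartesianness condition ensures.

They do not consider choice. We apply the power construction to a hypothetical choice relation, and give the resulting algebra an infinite product by picking arbitrary representatives. A consistent labelling by this algebra produces a thin tree on which the choice fails.

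The new ingredient is the construction of that labelling. Periodic products give every context a fixed point, and these fixed points force invariant partial orders. We use the orders to build labelled trees whose value is unaffected by changing any single leaf. Lemma 5 uses the minimal-set technique of tame congruence theory [HM]. The insensitive trees are analogous to absorbing terms [BK].

## 2. Definitions and results

### Trees

Nodes are words in 2\* = {0,1}\*. The root is ε, and for d ∈ {0,1} we write d̄ = 1−d.

A *shape* is a nonempty prefix-closed set P ⊆ 2\* such that v0 ∈ P if and only if v1 ∈ P. It is *thin* if it has countably many infinite branches. A *thin front* is the set of leaves of a thin shape. Every node of a thin shape is a prefix of a leaf, since otherwise a full binary tree would lie below it. So thin fronts are nonempty, and a thin shape is the prefix closure of its front.

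For a finite alphabet Σ, a *Σ-tree* is a map 2\* → Σ. We write t|v for the subtree at v, and σ(s,t) for the tree with root letter σ and immediate subtrees s and t. A tree is *regular* if it has finitely many distinct subtrees. We identify n-tuples of subsets of 2\* with {0,1}ⁿ-trees.

A set K of Σ-trees has *finite index* if there are a finite set B with binary operations σ_B (σ ∈ Σ), a map h from Σ-trees to B, and a set F ⊆ B such that

$$h(\sigma(s,t))=\sigma_B(h(s),h(t)),\qquad K=h^{-1}(F).$$

A set K of pairs of subsets of 2\* *selects* x from X if x ∈ X and (X,{x}) ∈ K.

**Theorem 1.** *Suppose that K has finite index and selects at least one element from every thin front. Then K selects infinitely many elements from some thin front.*

*In particular, the Thin Choice Conjecture holds. Moreover, no choice function on thin fronts is definable in MSO+U over the full binary tree, even after adding arbitrary predicates of finite index.*

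Here MSO+U extends MSO by the quantifier "there are arbitrarily large finite sets Y such that".

### Comb algebras

Let A be a nonempty set with a binary operation σ for each σ ∈ Σ. A *step* is a triple s = (σ,d,a) ∈ Σ×{0,1}×A. It acts on A by

$$\hat s(x)=\sigma(x,a)\ \text{ if } d=0,\qquad \hat s(x)=\sigma(a,x)\ \text{ if } d=1.$$

A *comb algebra* over Σ has, in addition, a map π from infinite sequences of steps to A satisfying

$$\pi(s_0s_1s_2\cdots)=\hat s_0\big(\pi(s_1s_2\cdots)\big).\tag{1}$$

These are the *coherent algebras* of [CCHK] for the functor Σ×X². Morphisms, products and subalgebras are defined with respect to all operations, including π. Subalgebras are nonempty.

A finite comb algebra is *regular* if every fibre of π is an ω-regular language. The tree sort of a finite thin algebra of [BS] is an example. When |Σ| = 1, we omit letters and write x·y for the binary operation.

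Let t be a Σ-tree and let λ: 2\* → A. The edge from v to vd carries the step (t(v), d, λ(vd̄)). For an infinite downward path p = (v₀,v₁,…), starting at any node, let π_λ(p) be the product of its steps. The labelling λ is *consistent* if

$$\lambda(v)=t(v)\big(\lambda(v0),\lambda(v1)\big)\quad\text{for every node }v,\tag{L}$$

$$\lambda(v_0)=\pi_\lambda(p)\quad\text{for every infinite path }p=(v_0,v_1,\dots).\tag{P}$$

**Theorem 2.** *For every finite comb algebra over a one-letter alphabet, the full binary tree has a consistent labelling.*

**Theorem 3.** *Let g: A → C be a surjective morphism of finite comb algebras over Σ, and let λ be a consistent C-labelling of a Σ-tree t. Suppose that the algebra A is regular, or that the tree (t,λ) is regular. Then t has a consistent A-labelling μ with g∘μ = λ.*

*In particular, every Σ-tree has a consistent labelling by every finite regular comb algebra.*

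**Theorem 4.** *Given a nondeterministic parity tree automaton, it is decidable whether its language is bi-unambiguous. If it is, unambiguous automata for the language and its complement can be computed.*

### Tools

We use the following classical results (see [Tho]).

* **Rabin.** MSO and parity tree automata are effectively equivalent on Σ-trees. Emptiness is decidable, and every nonempty MSO-definable language contains a regular tree.
* **Büchi and McNaughton.** On ω-words, MSO, nondeterministic parity automata and deterministic parity automata are effectively equivalent.

We also use the following observation repeatedly.

**Tail principle.** *Suppose that (L) holds along an infinite path p. Then (P) holds for p if it holds for some suffix of p, or if the steps of some finite segment of p compose to a constant map.*

Indeed, let pₙ be the suffix starting at vₙ, and let m = ŝ₀∘⋯∘ŝₙ₋₁. By (L) and (1),

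$$\lambda(v_0)=m(\lambda(v_n)),\qquad \pi_\lambda(p)=m(\pi_\lambda(p_n)).$$

Under either hypothesis, the right-hand sides agree for a suitable n.

## 3. Fixed points force an order

Let M be a monoid of maps on a finite set A, containing the identity. Products in M are compositions, with the right factor applied first. A relation R on A is *invariant* if a R b implies ma R mb for all m ∈ M.

Fix invariant equivalence relations α ⊊ β with no invariant equivalence strictly between them. Call m ∈ M

* *small* if m(A) lies in one β-class;
* *separating* if (ma,mb) ∉ α for some (a,b) ∈ β.

**Lemma 5.** *Suppose that every element of M has a fixed point, and that some element is small and separating. Then there is an invariant preorder ≼ whose symmetric part is α and which generates the equivalence β.*

*Proof.* The hypotheses pass to the induced maps on A/α, and a suitable order on A/α pulls back to the required preorder. So assume that α is equality.

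**Step 1: separating pairs.** We claim:

(∗) If m is separating, (a,b) ∈ β and a ≠ b, then mna ≠ mnb for some n ∈ M.

The relation {(x,y) ∈ β : mnx = mny for all n ∈ M} is an invariant equivalence. It is strictly smaller than β because m is separating. Hence it is equality, which proves (∗).

**Step 2: a minimal image.** Choose a small separating m whose image U has the least possible size. Then |U| ≥ 2, and U lies in one β-class.

Take (a,b) ∈ β with ma ≠ mb. By (∗), there is n with mnma ≠ mnmb. The map mnm is therefore small and separating, with image contained in U. By minimality its image is U, so mn permutes U.

Some positive power e of mn is thus the identity on U and has image U. In particular, e is separating.

For every r ∈ M, the restriction of er to U is either constant or a permutation of U. Indeed, if it is not constant, then ere is small and separating. Its image er(U) must then be all of U.

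**Step 3: an intransitive group.** The permutations of U of the form er|_U contain the identity and are closed under composition. They form a finite group G.

Every map er has a fixed point, and this point lies in its image, hence in U. So every element of G fixes at least one point, and the identity fixes at least two. The number of orbits of a finite permutation group is the average number of fixed points of its elements. Hence G has at least two orbits. (This is Jordan's classical argument.)

Choose distinct orbits O and O′, and points u ∈ O and u′ ∈ O′.

**Step 4: the order.** Form the directed graph on A with edges nu → nu′ for n ∈ M. Let ≼ be reachability in this graph. It is an invariant preorder contained in β. The equivalence that it generates is invariant and contains (u,u′), so it equals β.

It remains to prove antisymmetry. Suppose that distinct points a and b lie on a closed directed walk. Then (a,b) ∈ β, so by (∗) there is r with era ≠ erb. Apply er to the walk. This gives a nonconstant closed walk whose edges have the form ernu → ernu′.

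By Step 2, each of these edges is either a loop or goes from O to O′. At least one is not a loop, so the walk moves from O to O′. No edge of the walk leaves O′, so the walk cannot close. This is a contradiction. ∎

## 4. Proof of Theorem 2

A consistent labelling by a subalgebra is consistent for the whole algebra. Since A is finite, we may therefore assume that **A has no proper subalgebra**. We may also assume that |A| ≥ 2.

Let M be the monoid generated by the step maps ŝ. Every element of M has a fixed point. This is clear for the identity. By (1), a composite ŝ₀⋯ŝₖ fixes the product of the periodic sequence s₀⋯sₖ s₀⋯sₖ ⋯.

### Blocks

A *block* is a shape P with a labelling λ: P → A that satisfies (L) at all inner nodes and (P) on all infinite paths within P. Its *value* is λ(ε). For a leaf ℓ, the *leaf map* m_ℓ ∈ M is the composite of the steps from the root to ℓ. By (L),

$$m_\ell(\lambda(\ell))=\lambda(\varepsilon).$$

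At every leaf ℓ of a block we may simultaneously *graft* a block of value λ(ℓ). The result is a block. Indeed, an infinite path either stays in the original block or has a suffix in one grafted block, so the tail principle applies. The new leaves are the nodes ℓℓ′, where ℓ′ is a leaf of the block grafted at ℓ. The leaf map of ℓℓ′ is m_ℓ m_ℓ′.

**Lemma 6.** *For all a,c ∈ A, there is a block of value c all of whose leaves are labelled a.*

*Proof.* Let D be the set of values of blocks whose leaves are all labelled a. The one-node block shows that a ∈ D. Joining two blocks under a new root shows that D is closed under the binary operation.

Now let sᵢ = (dᵢ,aᵢ) be steps with all aᵢ ∈ D. Label the node d₀⋯dᵢ₋₁ by π(sᵢsᵢ₊₁⋯), and make its child in direction d̄ᵢ a leaf labelled aᵢ. By (1), this is a block. Grafting blocks that witness aᵢ ∈ D shows that π(s₀s₁⋯) ∈ D.

So D is a subalgebra, and hence D = A. ∎

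### Contracting relations

For reflexive invariant relations R and S on A, write **R ⇝ S** if there is a block such that, for every leaf ℓ and every b ∈ A,

$$\lambda(\ell)\;R\;b\quad\Longrightarrow\quad\lambda(\varepsilon)\;S\;m_\ell(b).$$

Informally, an R-change at one leaf causes only an S-change at the root. We compose relations from left to right: a (R∘Q) c means that a R b and b Q c for some b.

**Lemma 7.** *The following hold for reflexive invariant relations.*

(a) *If R ⇝ S, then there is a witnessing block of any prescribed value.*

(b) *If R ⇝ S and S ⇝ Q, then R ⇝ Q.*

(c) *If R ⇝ S, then R∘Q ⇝ S∘Q.*

(d) *If ≼ is an invariant preorder with symmetric part α, and β is the equivalence that it generates, then β ⇝ α.*

*Proof.* (a) Let W be a witness of value a, and let c ∈ A. By Lemma 6, take a block of value c with all leaves labelled a. Graft W at each leaf. If the label of a new leaf ℓℓ′ is R-related to b, then a S m_ℓ′(b). By invariance, c = m_ℓ(a) is S-related to m_ℓ m_ℓ′(b).

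(b) Take a witness for S ⇝ Q. Using (a), graft a witness for R ⇝ S at each leaf. If the label of ℓℓ′ is R-related to b, then λ(ℓ) S m_ℓ′(b). Hence λ(ε) Q m_ℓ m_ℓ′(b).

(c) Use the same block. If λ(ℓ) R b and b Q c, then λ(ε) S m_ℓ(b) and m_ℓ(b) Q m_ℓ(c).

(d) A one-node block labelled by a maximal element witnesses ≼ ⇝ α. One labelled by a minimal element witnesses ≽ ⇝ α.

Put Q₀ = α and Qⱼ₊₁ = Rⱼ∘Qⱼ, where Rⱼ is alternately ≼ and ≽. We have α∘Qⱼ = Qⱼ for all j, since α∘α = α and α∘Rᵢ = Rᵢ. So (c) gives Qⱼ₊₁ ⇝ Qⱼ. As A is finite, Qⱼ = β for all sufficiently large j. Now apply (b). ∎

**Proposition 8.** *For every c ∈ A, there is a block W_c of value c all of whose leaf maps are constant.*

*Proof.* Let ∇ = A×A. Trivially ∇ ⇝ ∇. Choose an invariant equivalence β that is minimal under inclusion subject to ∇ ⇝ β, and let W be a witness.

Suppose that β is not equality. Choose a maximal invariant equivalence α ⊊ β. In the terminology of Section 3, every leaf map of W is small. There are two cases.

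* If no leaf map of W is separating, then W itself witnesses β ⇝ α.
* If some leaf map is separating, then Lemma 5 applies, and Lemma 7(d) gives β ⇝ α.

In both cases Lemma 7(b) gives ∇ ⇝ α, contradicting the choice of β.

So β is equality, and every witness for ∇ ⇝ β has constant leaf maps. Lemma 7(a) provides such a witness of each value. ∎

### Filling the tree

The root of W_c is not a leaf, because the identity map on A is not constant. Start with any W_c. In each round, graft a copy of W_a at every leaf labelled a. After n rounds all leaves have depth at least n. The union of all rounds is therefore a labelling of 2\* satisfying (L).

An infinite path either has a suffix inside one copy of some W_a, or crosses a copy from its root to one of its leaves. In the first case, (P) holds for that suffix. In the second case, the path has a segment whose composite is constant. By the tail principle, (P) holds in both cases. This proves Theorem 2. ∎

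## 5. Proof of Theorem 1

### Definable relations have finite index

Every MSO-definable language has finite index: map a tree to the set of states from which a given automaton accepts it. Languages of finite index are clearly closed under Boolean operations and inverse letter-to-letter maps.

For quantifiers we use the power algebra, as in [BKS]. Let h be a map to B as in the definition of finite index, over the alphabet Σ×{0,1}. For D,E ⊆ B, put

$$\sigma^\sharp(D,E)=\{(\sigma,i)_B(b,b') : i\in\{0,1\},\ b\in D,\ b'\in E\}.$$

A subset Y of the nodes of σ(s,t) consists of a root bit and independent subsets of the nodes of s and t. Hence the map H(t) = {h(t,Y) : Y ⊆ 2\*} satisfies

$$H(\sigma(s,t))=\sigma^\sharp(H(s),H(t)).$$

This gives closure under existential quantification.

The same equation holds for H_fin(t) = {h(t,Y) : Y finite}. Let H_∞(t) be the set of values attained by arbitrarily large finite sets Y. By the pigeonhole principle,

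$$H_\infty(\sigma(s,t))=\sigma^\sharp(H_\infty(s),H_{\rm fin}(t))\ \cup\ \sigma^\sharp(H_{\rm fin}(s),H_\infty(t)).$$

The pair (H_fin, H_∞) thus gives closure under the quantifier U. (Compositionality of MSO+U is known [Par].) So every formula of the logics in Theorem 1 defines a relation of finite index.

An MSO choice formula on thin trees would in particular choose from the leaf set X of each thin shape. Relativising it to the prefix closure of X gives an MSO formula on the full tree that selects exactly one element from every thin front. It therefore suffices to prove the first assertion of Theorem 1.

### The algebra of a selection relation

Intersect K with the MSO condition "Y is a singleton subset of X". This preserves finite index and does not change which elements are selected. Let h, B and F witness finite index. Write b·b′ for the operation of the letter (0,0).

For sets of nodes, put X·X′ = 0X ∪ 1X′. Define

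$$k(X)=\{h(X,Y):Y\subseteq X\}.$$

Every subset of X·X′ has the form Y·Y′ with Y ⊆ X and Y′ ⊆ X′. So, with the elementwise product on subsets of B,

$$k(X\cdot X')=k(X)\cdot k(X').\tag{2}$$

Thin fronts are closed under the operation X·X′. They are also closed under

$$\operatorname{comb}\big((d_i,X_i)_{i\ge0}\big)=\bigcup_{i\ge 0} d_0\cdots d_{i-1}\,\bar d_i\,X_i,$$

because the corresponding shape consists of one branch with countably many thin shapes attached.

Let A = {k(X) : X is a thin front}. This is a finite nonempty set. For each a ∈ A, fix a thin front R_a with k(R_a) = a. Define

$$\pi\big((d_i,a_i)_{i\ge0}\big)=k\Big(\operatorname{comb}\big((d_i,R_{a_i})_{i\ge0}\big)\Big).$$

Equation (2) implies (1), so A is a finite comb algebra. By Theorem 2, there is a consistent labelling λ: 2\* → A.

### A front with infinitely many selected elements

For a node v = d₀⋯dₙ₋₁, let wᵢ = d₀⋯dᵢ₋₁d̄ᵢ for i < n. For a thin front X, define the thin front

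$$C_v[X]=vX\ \cup\ \bigcup_{i<n}w_iR_{\lambda(w_i)}.$$

Applying the equation for h a total of n times gives a map c_v: B → B such that

$$h(C_v[X],vY)=c_v(h(X,Y))$$

for all X and Y. The elements of C_v[X] with prefix v are exactly those of vX. Therefore:

(†) K selects from C_v[X] an element with prefix v if and only if c_v(k(X)) meets F.

Call v *good* if c_v(λ(v)) meets F. The root is good, because K selects an element from R_λ(ε).

Every good node v has a good child. To see this, let X = R_λ(v0)·R_λ(v1). By (2) and (L), k(X) = λ(v). So by (†), K selects from C_v[X] an element with prefix v. Since ε ∉ X, this element has prefix vd for some d. But C_v[X] = C_vd[R_λ(vd)], so (†) shows that vd is good.

Hence there is an infinite path ε = v₀, v₁, … of good nodes. Let dᵢ be its directions, and let wᵢ be the sibling of vᵢ₊₁. Put

$$Z_n=\operatorname{comb}\big((d_i,R_{\lambda(w_i)})_{i\ge n}\big).$$

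By (P), k(Zₙ) = λ(vₙ). Moreover, $Z_0=C_{v_n}[Z_n]$ for every n. By (†), K selects from the single thin front Z₀ an element with prefix vₙ, for every n. These elements have unbounded length, so there are infinitely many of them. ∎

## 6. Proof of Theorem 3

**Suppose first that r = (t,λ) is a regular tree.** Let Q be its finite set of subtrees. For q ∈ Q, write (σ_q,c_q) for its root label and qw for its subtree at w. Put

$$D=\prod_{q\in Q}g^{-1}(c_q).$$

This set is finite and nonempty. For x,y,zᵢ ∈ D and directions dᵢ, with uᵢ = d₀⋯dᵢ₋₁, define

$$(x\cdot y)(q)=\sigma_q\big(x(q0),y(q1)\big),$$

$$\pi_D\big((d_i,z_i)_i\big)(q)=\pi_A\Big(\big(\sigma_{qu_i},\,d_i,\,z_i(qu_i\bar d_i)\big)_i\Big).$$

Since g is a morphism and λ is consistent, g maps both right-hand sides to c_q. So the operations take values in D. Equation (1) for A gives (1) for D, coordinate by coordinate.

By Theorem 2, there is a consistent labelling ν: 2\* → D. Put μ(v) = ν(v)(rv). Then g(μ(v)) = λ(v). The equations (L) and (P) for μ at v are the rv-coordinates of the corresponding equations for ν. So μ is the required labelling.

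**Suppose now that A is regular.** Then C is regular too. Indeed, since g is surjective, each fibre of π_C is a letter-to-letter image of a finite union of fibres of π_A.

Consistency is thus MSO-definable for both algebras. So is the set of pairs (t,λ) in which λ is a consistent C-labelling of t with no consistent lift to A. By the first case, this set contains no regular tree. By Rabin's theorem it is empty.

The last assertion of the theorem follows by taking C to be the one-element algebra. ∎

## 7. Proof of Theorem 4

We follow the strategy of [BS], with Theorem 3 supplying the step that was missing. Automata have a set of initial states. An automaton is *unambiguous* if every tree has at most one accepting run whose root state is initial.

### Recognisers

The set of all Σ-trees is a comb algebra. The product of the steps (σᵢ,dᵢ,tᵢ) is the tree with letters σᵢ along the branch d₀d₁⋯ and with the trees tᵢ attached at the side nodes.

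A *recogniser* for a language L is a surjective morphism h from this algebra to a finite regular comb algebra S, together with a set F ⊆ S such that L = h⁻¹(F). The labelling v ↦ h(t|v) of a tree t is always consistent.

Every parity automaton 𝒜 yields a recogniser h_𝒜, which maps a tree to the set of states from which it is accepted. The binary operations are given by the transitions. A state accepts a comb if and only if it starts a sequence of transitions along the main branch that satisfies the parity condition and whose i-th side state lies in h_𝒜(tᵢ). This is an ω-regular condition on the sequence (σᵢ,dᵢ,h_𝒜(tᵢ)). The image of h_𝒜 is computable by Rabin's theorem.

A *congruence* on S is an equivalence that is a subalgebra of S×S. A relation *respects F* if it never relates an element of F with an element outside F. Call a recogniser *reduced* if equality is the only congruence that respects F.

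A reduced recogniser for L can be computed from an automaton. Testing whether an equivalence is a congruence reduces to finitely many checks and to emptiness of ω-regular languages. Take the quotient by a maximal congruence that respects F. It is effectively regular, as in Section 6.

**Lemma 9** (after [BS]). *Let 𝒜 be unambiguous, and let μ be a consistent labelling of t by the image of h_𝒜. If μ(ε) contains an initial state, then 𝒜 accepts t.*

*Proof.* Starting from that initial state, use (L) to construct a run ρ on t from the root downwards, with ρ(v) ∈ μ(v) for all v.

Fix a branch ε = v₀,v₁,…. Let Z be the tree that has the letters of t on this branch and, at each side node w, some tree of h_𝒜-value μ(w). By (P), h_𝒜(Z|vₙ) = μ(vₙ) for all n. In particular Z is accepted. Let ρ\* be its unique accepting run from an initial state.

For each n, consider the restriction of ρ to v₀,…,vₙ and the siblings of v₁,…,vₙ. At vₙ and at each of these siblings, the assigned state accepts the corresponding subtree of Z. So the restriction extends to an accepting run on Z, which must be ρ\*.

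Thus ρ agrees with ρ\* along the branch and satisfies the parity condition there. The branch was arbitrary, so ρ is accepting. ∎

**Proposition 10.** *Let (h,S,F) be a reduced recogniser for L. Then L is bi-unambiguous if and only if every Σ-tree has exactly one consistent S-labelling.*

*Proof.* Suppose that consistent labellings are unique. Build a tree automaton that guesses a labelling λ and checks (L) in its transitions. Along every branch, it runs a deterministic parity automaton that checks (P) for all suffixes.

Accepting runs correspond bijectively to consistent labellings, and the only consistent labelling of t is v ↦ h(t|v). Requiring λ(ε) ∈ F gives an unambiguous automaton for L. Requiring λ(ε) ∉ F gives one for its complement.

Conversely, suppose that L is bi-unambiguous. Define

$$R=\{(\lambda(\varepsilon),h(t)) : \lambda\text{ is a consistent }S\text{-labelling of a tree }t\}.$$

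We show that R is equality.

*R respects F.* Let λ be a consistent labelling of t. If λ(ε) ∈ F, let 𝒜 be an unambiguous automaton for L. Otherwise let it be one for the complement.

The image of the morphism (h_𝒜,h) is a finite regular comb algebra that projects onto S. By Theorem 3, λ lifts to a consistent labelling (μ,λ) by this algebra. Its root label is (h_𝒜(t′),h(t′)) for some tree t′. Since h(t′) = λ(ε), the automaton 𝒜 accepts t′. So μ(ε) contains an initial state, and Lemma 9 shows that 𝒜 accepts t. Hence λ(ε) ∈ F if and only if h(t) ∈ F.

*R is a reflexive subalgebra of S×S.* It is reflexive because h is surjective and the labellings v ↦ h(t|v) are consistent. Two consistently labelled trees can be joined under a new root, labelled according to (L). A sequence of consistently labelled trees can be attached along a branch, whose nodes we label by the products of the remaining steps. Both constructions give consistent labellings, by (1) and the tail principle. As h is a morphism, R is closed under all operations.

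Converses and composites of reflexive subalgebras of S×S are again subalgebras. For composites, choose a middle element in each argument. Since S is finite and R is reflexive, the equivalence generated by R is a finite composite of copies of R and R⁻¹. It is therefore a congruence that respects F. The recogniser is reduced, so this congruence is equality.

Thus λ(ε) = h(t) for every consistent labelling λ of every tree t. Applying this to subtrees gives λ(v) = h(t|v) for all v. ∎

To prove Theorem 4, compute a reduced recogniser. The assertion that no tree has two distinct consistent labellings is an MSO sentence about the full binary tree, so it is decidable by Rabin's theorem. When it holds, the proof of Proposition 10 constructs the two automata. ∎
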